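\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dist}{\textup{\textsf{dist}}}
\newcommand{\dash}{\text{-}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}
\counterwithin*{claim}{section}

\begin{document}

\title{On a coarse version of Menger's theorem with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coarse analogues of Menger's theorem and of the grid theorem are false. We show that both hold, in all graphs and at all distances, once sublinear congestion is allowed. Either fewer than $k$ balls of radius $O_k(d)$ separate two given sets, or these sets are joined by $k^2$ paths such that every ball of radius $d$ meets fewer than $3k$ of them. A similar theorem for treewidth characterizes the classes that are quasi-isometric to graphs of bounded treewidth, by an obstruction made of boundedly many connected sets.
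\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph and let $X,Y\subseteq V(G)$. An \emph{$X\dash Y$-path} is a path, possibly of length zero, from a vertex of $X$ to a vertex of $Y$, and a set \emph{separates} $X$ and $Y$ if it meets all such paths. We write $B_G(Z,r)$ for the set of vertices at distance at most $r$ from $Z$, and call it a \emph{ball of radius $r$} when $Z$ is a single vertex. Throughout, $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Our starting point is the classical duality between paths and separators.

\begin{thm}[Menger \cite{menger}]\label{thm:menger}
For every $k\in\N$, every graph $G$ and all $X,Y\subseteq V(G)$, there are either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $k$ disjoint $X\dash Y$-paths, or
\item fewer than $k$ vertices that together separate $X$ and $Y$.
\end{enumerate}
\end{thm}

Georgakopoulos and Papasoglu \cite{gp} and Albrechtsen, Huynh, Jacobs, Knappe and Wollan \cite{ahjkw} proposed a large-scale form of this duality, and proved it for $k=2$.

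\begin{conj}[false]\label{conj:coarse}
Every $k\in\N$ admits a constant $c$ such that, for every $d\in\N$, every graph $G$ and all $X,Y\subseteq V(G)$, there is either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item a family of $k$ $X\dash Y$-paths pairwise at distance at least $d$, or
\item a set $Z$ with $|Z|<k$ such that $B_G(Z,cd)$ separates $X$ and $Y$.
\end{enumerate}
\end{conj}

For $d=2$, Hendrey, Norin, Steiner and Turcotte \cite{hnst} and Gartland, Korhonen and Lokshtanov \cite{gkl} obtained separators of $O(k)$ vertices in graphs of bounded degree, and in graphs excluding a topological minor. Nguyen, Scott and Seymour then disproved the conjecture for $k=d=3$ \cite{nss1}. They later showed that it fails even if the number of balls and their radius may be arbitrary functions of $k$ and $d$ \cite{nss2}. Subsequent positive results restrict the graph: to bounded pathwidth \cite{dnss}, to a fixed surface \cite{bpp}, to a proper minor-closed class \cite{liu}, or to hyperbolic graphs \cite{albrechtsen}. Chudnovsky, Codsi, E~S and Lokshtanov \cite{ccel} treat $d=2$ in graphs with no $K_{t,t}$ induced minor, with bounds polylogarithmic in the number of vertices.

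Our first result places no restriction on the graph or on the distance, and its bounds do not depend on the number of vertices. The \emph{$d$-congestion} of a family of paths or vertex sets is the largest number of its members that meet one ball of radius $d$. Families may have repeated members, which are counted with multiplicity.

\begin{thm}\label{thm:main}
Let $k,d\in\N$ and $c=9^{k(k+1)}$. For every graph $G$ and all $X,Y\subseteq V(G)$, there is either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item a family of $k^2$ $X\dash Y$-paths with $d$-congestion less than $3k$, or
\item a set $Z$ with $|Z|<k$ such that $B_G(Z,cd)$ separates $X$ and $Y$.
\end{enumerate}
\end{thm}

The second outcome is exactly that of Conjecture~\ref{conj:coarse}. The first is an obstruction of the same order, since it shows that more than $k/3$ balls of radius $d$ are needed to separate $X$ and $Y$. The bound $3k$ is optimal up to the factor $3$: if $G$ is the disjoint union of $k$ $X\dash Y$-paths, then (2) fails and some vertex lies on at least $k$ of any $k^2$ $X\dash Y$-paths.

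A fractional packing would not suffice to obtain (1), because the number of balls to be controlled is unbounded. To see this, take $n$ long disjoint paths. For every set of $p$ of them, add a vertex with one neighbour on each, and place these neighbours far apart along each path. A ball of bounded radius then meets only a $p/n$ fraction of the paths, yet any $p$ of them meet a common ball of radius $1$. Thus the paths have to be rerouted, and not just selected.

The proof runs in $k$ rounds. We maintain a family of connected sets of bounded radius, called cells, such that each small ball meets at most two cells. In each round we contract the cells, apply Menger's theorem, and lift the resulting $k$ paths. These paths have low congestion inside the cells, but we know nothing about them elsewhere. We replace their outside parts by geodesics, which allows us to cover them with further cells before the next round. A given ball is therefore uncontrolled in at most one round.

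Contracting, applying Menger's theorem and lifting is the method of \cite{hnst,gkl}, and is modelled in \cite{gkl} on an argument of Korhonen \cite{korhonen}. Removing a geodesic from each remaining component, and absorbing nearby pieces into older sets, is familiar from cop decompositions \cite{aggnt,cclmst}. The new point is that the cells can be kept two-fold sparse in an arbitrary graph for any fixed number of rounds, so that the failures of different rounds are disjoint. We prove Theorem~\ref{thm:main} in Section~\ref{sec:paths}.

The same method applies to treewidth. Call a set \emph{$(k,r)$-coverable} if it lies in the union of at most $k$ balls of radius $r$. Nguyen, Scott and Seymour \cite{nss3} and Hickingbotham \cite{hickingbotham} proved that a class is uniformly quasi-isometric to graphs of bounded treewidth if and only if, for some $k$ and $r$, each of its members has a tree-decomposition with $(k,r)$-coverable bags. Georgakopoulos and Papasoglu \cite{gp} conjectured that fat grid minors are the only obstructions. Albrechtsen and Davies \cite{ad} showed that they are not.

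Ordinary treewidth can also be certified by many pairwise intersecting connected sets with low congestion, such as the unions of the $i$-th row and $i$-th column of a grid; see Reed and Wood \cite{rw}. In Section~\ref{sec:cliques} we show that this form of the grid theorem does have a coarse analogue.

\begin{thm}\label{thm:clique}
Every $t\in\N$ admits constants $k,c\in\N$ such that, for every $d\in\N$, every graph has either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item a family of $t^2$ pairwise intersecting connected sets with $d$-congestion less than $5t$, or
\item a tree-decomposition in which every bag is $(k,cd)$-coverable.
\end{enumerate}
\end{thm}

In any tree-decomposition, some bag meets all members of a family of pairwise intersecting connected sets. So in outcome (1), no tree-decomposition has $(\lfloor t/5\rfloor,d)$-coverable bags. Together with \cite{nss3,hickingbotham}, this gives the following characterization.

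\begin{cor}\label{cor:qi}
A class of graphs is uniformly quasi-isometric to graphs of bounded treewidth if and only if there are $t,d\in\N$ such that no graph in the class has $t^2$ pairwise intersecting connected sets with $d$-congestion less than $5t$.
\end{cor}

In both theorems, the congestion is of the order of the square root of the size of the family. By \cite{nss2}, it cannot be reduced to $1$ in Theorem~\ref{thm:main}, even at the price of more balls of larger radius. We have not been able to decide whether a constant suffices.

\begin{ques}
For all $k,d\in\N$, are there $m,r\in\N$ such that any two vertex sets in any graph are either joined by $k$ paths with $d$-congestion at most $2$, or separated by an $(m,r)$-coverable set?
\end{ques}

\section{Paths with low congestion}\label{sec:paths}

We start with some terminology. A non-empty set of vertices is \emph{connected} if it induces a connected subgraph. A \emph{cell system} in $G$ is a finite, possibly empty, indexed family $\mc K$ of connected sets, called \emph{cells}. Cells may overlap. We write $W(\mc K)$ for their union. We say that $\mc K$ has
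\begin{itemize}
\item \emph{scale $r$} if every ball of radius $r$ meets at most two cells, and
\item \emph{radius $\rho$} if every cell lies in a ball of radius $\rho$.
\end{itemize}
All distances are measured in $G$ unless we say otherwise.

The first lemma extends a cell system so that it covers a path. The price is a smaller scale, and a rerouting of the path outside the existing cells.

\begin{lem}\label{lem:insert}
Let $r\in\N$, let $\mc K$ be a cell system in $G$ of scale $9r$ and radius $\rho\geq0$, and let $P$ be a path in $G$. Then there are a path $P^*$ with the same ends as $P$, and a cell system $\mc K'$ of scale $r$ and radius $\rho+8r$, such that
\[
V(P^*)\cap W(\mc K)\subseteq V(P)\qquad\text{and}\qquad W(\mc K)\cup V(P^*)\subseteq W(\mc K').
\]
\end{lem}

\begin{proof}
Write $W=W(\mc K)$. Consider the paths that have the same ends as $P$ and whose vertices in $W$ all belong to $P$. Among them, choose $P^*$ with as few vertices in $W$ as possible, and subject to that, as short as possible.

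\begin{claim}\label{claim:geodesic}
If $P^*$ meets a component $C$ of $G-W$, then $P^*\cap C$ is a path, and it is a shortest path in $C$ between its ends.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:geodesic}]
Let $J$ be the subpath of $P^*$ from its first to its last vertex in $C$. Replacing $J$ by a shortest path in $C$ with the same ends gives another of the paths considered. If $J$ leaves $C$, then it meets $W$, and the replacement has fewer vertices in $W$. So $J$ lies in $C$, and it is shortest there by the second condition on $P^*$.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Partition each of the paths $P^*\cap C$ into consecutive subpaths, called \emph{segments}, each with exactly $6r$ vertices except for the last, which may have fewer. A segment is \emph{near} if its distance from $W$ is at most $2r$, and \emph{far} otherwise. For each near segment, choose a shortest path from it to $W$ and call this its \emph{connector}. Only the last vertex of the connector lies in $W$. Assign the segment to one cell of $\mc K$ containing that vertex.

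For $K\in\mc K$, let $K^+$ consist of $K$, the segments assigned to $K$, and their connectors. Then $K^+$ is connected and
\begin{equation}\label{eq:growth}
K\subseteq K^+\subseteq B_G(K,8r).
\end{equation}
Let $\mc K'$ consist of the sets $K^+$ and of one new cell for each far segment, namely its vertex set. We regard a far segment as assigned to its own cell. Then $W(\mc K')$ contains $W$ and $V(P^*)$. A far segment lies in a ball of radius $3r$, so $\mc K'$ has radius $\rho+8r$ by \eqref{eq:growth}.

\begin{claim}\label{claim:scale}
Every ball $B=B_G(x,r)$ meets at most two cells of $\mc K'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:scale}]
Suppose first that $B$ meets no far segment. If $B$ meets $K^+$, then $B_G(x,9r)$ meets $K$ by \eqref{eq:growth}. This holds for at most two cells $K\in\mc K$, as required.

Now suppose that $B$ meets a far segment. Any two vertices of $B$ are at distance at most $2r$, so $B$ is disjoint from $W$. Call a segment \emph{seen} if $B$ meets it or its connector. Every cell of $\mc K'$ that meets $B$ has a seen segment assigned to it. Since each segment is assigned to only one cell, it is enough to show that at most two segments are seen.

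Each seen segment contains a vertex that is joined to $x$ by a walk of length at most $3r$ in $G-W$. Indeed, follow a shortest path from $x$ to a vertex of $B$ on the segment or its connector, and then, if necessary, follow the connector back to the segment. Hence all seen segments lie in the component $C$ of $G-W$ containing $x$, and the vertices just found are pairwise at distance at most $6r$ in $C$. By Claim~\ref{claim:geodesic}, they are pairwise at distance at most $6r$ along $P^*\cap C$. Two non-consecutive segments of this path have a segment with $6r$ vertices between them, so they are at distance more than $6r$ along it. Thus any two seen segments are consecutive, and there are at most two of them.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Therefore $\mc K'$ has scale $r$, which completes the proof.
\end{proof}

Both of our theorems will be deduced from the next result. In it, the paths of each round may be chosen in any way once the cells of that round are known.

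\begin{thm}\label{thm:rounds}
Let $p,q,d\in\N$ and $c=9^{q(p+1)}$. Suppose that each cell system $\mc K$ of radius $cd$ in a graph $G$ is given a family $\mc P(\mc K)$ of at most $p$ paths of $G$. Then there are cell systems $\mc K_1,\dots,\mc K_q$ of scale $d$ and radius $cd$, and for each $j\in[q]$ and $P\in\mc P(\mc K_j)$ a path $P^*$ with the same ends as $P$, with the following property. For every ball $B$ of radius $d$, all but at most one $j\in[q]$ satisfy
\begin{equation}\label{eq:tame}
B\cap V(P^*)\subseteq V(P)\cap W(\mc K_j)\qquad\text{for every }P\in\mc P(\mc K_j).
\end{equation}
\end{thm}

\begin{proof}
Let $N=q(p+1)$ and $r_i=9^{N-i}d$ for $0\le i\le N$. We start with the empty cell system, which has scale $r_0$, and modify it in $N$ steps. After step $i$ it will have scale $r_i\geq d$ and radius $8(r_1+\dots+r_i)<cd$, and its union will never shrink. The steps are divided into $q$ rounds of $p+1$ steps. Let $\mc K_j$ be the system at the start of round $j$.

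In the first $p$ steps of round $j$, we process the members of $\mc P(\mc K_j)$ one at a time, and do nothing once none are left. To process $P$ in step $i$, apply Lemma~\ref{lem:insert} to $P$ and the current system with $r=r_i$. This defines $P^*$ and the next system. The current union contains $W(\mc K_j)$, so
\begin{equation}\label{eq:inside}
V(P^*)\cap W(\mc K_j)\subseteq V(P).
\end{equation}
In the last step of the round, say step $i$, replace each cell $K$ by the connected set $B_G(K,2d)$. The radius grows by $2d\le 8r_i$. The new system has scale $r_i$, because $r_i+2d\le r_{i-1}$.

Now let $B$ be a ball of radius $d$, and suppose that \eqref{eq:tame} fails for $j$. By \eqref{eq:inside}, $B$ contains a vertex $v\notin W(\mc K_j)$ that lies on one of the paths $P^*$ of round $j$. This vertex belongs to a cell before the last step of round $j$. Consequently $B\subseteq B_G(v,2d)\subseteq W(\mc K_{j'})$ for every $j'>j$. By \eqref{eq:inside} again, \eqref{eq:tame} holds for every $j'>j$. So it fails for at most one index.
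\end{proof}

To choose the paths, we contract the cells. Given a cell system $\mc K$, let $\Gamma(\mc K)$ be the graph whose vertices, called \emph{nodes}, are the cells and the singletons $\{v\}$ with $v\notin W(\mc K)$. Two nodes are adjacent if they intersect or are joined by an edge of $G$. For a set $D$ of nodes, let $\bigcup D\subseteq V(G)$ be their union. The following facts are immediate.
\begin{enumerate}[label=(\alph*)]
\item If $D$ is connected in $\Gamma(\mc K)$, then $\bigcup D$ is connected in $G$. Each vertex of $\bigcup D$ in $W(\mc K)$ lies in a cell that belongs to $D$.
\item The nodes that meet a given path of $G$ form a connected set in $\Gamma(\mc K)$.
\item If $\mc K$ has radius $\rho$, then the union of any $m$ nodes is $(m,\rho)$-coverable.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that outcome (2) fails, and let $\mc K$ be any cell system of radius $cd$. Let $\mc X$ and $\mc Y$ be the sets of nodes of $\Gamma(\mc K)$ that meet $X$ and $Y$, respectively. If a set $D$ of nodes separates $\mc X$ and $\mc Y$, then $\bigcup D$ separates $X$ and $Y$ by (b), so $|D|\geq k$ by (c). By Theorem~\ref{thm:menger}, there are $k$ disjoint $\mc X\dash\mc Y$-paths in $\Gamma(\mc K)$, with node sets $D_1,\dots,D_k$. By (a), each $\bigcup D_i$ contains an $X\dash Y$-path $P_i$ of $G$. Let $\mc P(\mc K)=(P_1,\dots,P_k)$.

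Apply Theorem~\ref{thm:rounds} with $p=q=k$. The resulting paths $P^*$ form a family of $k^2$ $X\dash Y$-paths. Let $B$ be a ball of radius $d$, and consider a round $j$ that satisfies \eqref{eq:tame}. If $B$ meets the path $P_i^*$ of this round, then it contains a vertex of $V(P_i)\cap W(\mc K_j)$, and so by (a) it meets a cell that belongs to $D_i$. The ball meets at most two cells of $\mc K_j$, and the sets $D_i$ are disjoint. Hence $B$ meets at most two paths of round $j$.

There is at most one exceptional round, and it has $k$ paths. So $B$ meets at most $k+2(k-1)<3k$ paths in total.
\end{proof}

\section{Excluding a clique with low congestion}\label{sec:cliques}

This section is devoted to Theorem~\ref{thm:clique}. We use the usual notions of tree-decomposition and minor model. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$.

Let $m,r\in\N$, and let $T$ be a set of size $6m+3$. A partition $(T_1,T_2)$ of $T$ is \emph{balanced} if both parts have at least $2m+1$ elements. We call $T\subseteq V(G)$ \emph{$(m,r)$-linked} if $|T|=6m+3$ and no $(m,r)$-coverable set separates the two parts of a balanced partition of $T$.

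The plan is as follows. If outcome (2) fails, then $G$ has a linked set $T$. This set remains highly connected after the cells of any round are contracted, and so part of it is attached to a grid minor in the contracted graph. We apply Theorem~\ref{thm:rounds} to paths in these grids, and use the vertices of $T$ to make sets from different rounds intersect.

The first step is close to a theorem of Abrishami et al.\ \cite{ackppr}, and we borrow from them the idea of charging a ball a cost that is exponential in its radius. Their theorem assumes balanced separators for all weight functions. We need the size of $T$ to be bounded independently of $r$, so we include a proof.

\begin{lem}\label{lem:linked}
Let $m,r\in\N$ and $L=(2m+2)(6m+3)^2$. If $G$ has no $(m,r)$-linked set, then $G$ has a tree-decomposition in which every bag is $(2^L+m,(4L+1)r)$-coverable.
\end{lem}

\begin{proof}
Write $\tau=6m+3$, $\Phi=2^L-1$ and $\rho(h)=(4h+1)r$. A \emph{cover} of $S\subseteq V(G)$ is a finite family of pairs $(z,h)$, each with a \emph{centre} $z\in V(G)$ and an integer \emph{rank} $h\geq0$, such that the balls $B_G(z,\rho(h))$ together contain $S$. Its \emph{cost} is the sum of $2^h$ over its pairs. Let $\varphi(S)$ be the least cost of a cover of $S$. The function $\varphi$ is monotone, and adding one vertex increases it by at most $1$.

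\begin{claim}\label{claim:split}
If $\varphi(S)=\Phi$, then there is a union $U$ of at most $m$ balls of radius $r$ such that $\varphi((S\cap F)\cup U)<\Phi$ for the vertex set $F$ of every component of $G-U$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:split}]
Take a cover of $S$ of cost $\Phi$ with as few pairs as possible. Any two of its pairs $(z,h)$ and $(z',h')$ with $h\geq h'$ satisfy
\begin{equation}\label{eq:apart}
\dist_G(z,z')>4r\max\{1,h-h'\}.
\end{equation}
Otherwise we could replace both by $(z,h+1)$ if $h=h'$, or delete $(z',h')$ if $h>h'$.

Every way of writing $2^L-1$ as a sum of powers of two has at least $L$ terms, so the cover has at least $L$ pairs. If some $\tau$ of them have the same rank, select these and put $\ell=0$. If not, there are at least $L/\tau=(2m+2)\tau$ distinct ranks. In that case, select $\tau$ pairs whose ranks are at least $m$ and pairwise differ by at least $2m+1$, and put $\ell=m$. Let $T$ be the set of selected centres and let $\theta=(4\ell+2)r$. In both cases, \eqref{eq:apart} shows that these centres are pairwise at distance more than $2\theta$.

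Since $T$ is not $(m,r)$-linked, it has a balanced partition $(T_1,T_2)$ whose parts are separated by a set $U=\bigcup_{i=1}^mB_G(y_i,r)$, where the vertices $y_i$ need not be distinct. Let $F$ be the vertex set of a component of $G-U$. By symmetry, we may assume that $F\cap T_1=\emptyset$. Let $A$ be the set of vertices of $T_1$ at distance more than $\theta$ from every $y_i$. Each ball $B_G(y_i,\theta)$ contains at most one vertex of $T$, so $|A|\geq m+1$.

Let $h$ be the largest rank of a pair with centre in $A$. Remove all pairs with centre in $A$, and add the pairs $(y_i,h-\ell)$ for $i\in[m]$. This lowers the cost. If $\ell=0$, we remove at least $(m+1)2^h$ and add $m2^h$. If $\ell=m$, we remove at least $2^h$ and add $m2^{h-m}<2^h$.

The new family covers $U$. It remains to consider a vertex $x\in S\cap F$ that was covered by a removed pair, with centre $z$ say. Since $z\notin F$, a shortest path from $z$ to $x$ contains a vertex $y\in B_G(y_i,r)$ for some $i$. We have $\dist_G(z,y)>\theta-r$, and therefore
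\[
\dist_G(y_i,x)\le r+\dist_G(z,x)-\dist_G(z,y)\le\rho(h)-\theta+2r=\rho(h-\ell).
\]
So $x$ is still covered, and the claim follows.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

We now show the following by induction on $|C|$. If $C$ is connected and $\varphi(N(C))\le\Phi$, then $G[C\cup N(C)]$ has a tree-decomposition in which one bag contains $N(C)$ and every bag is $(2^L+m,\rho(L))$-coverable in $G$. Applying this to each component of $G$ proves the lemma.

We first find a non-empty $(m,r)$-coverable set $Q\subseteq C$ such that $\varphi(N(C'))\le\Phi$ for the vertex set $C'$ of every component of $G[C]-Q$. Note that $N(C')\subseteq N(C)\cup Q$. So if $\varphi(N(C))<\Phi$, any single vertex of $C$ will do.

If $\varphi(N(C))=\Phi$, apply Claim~\ref{claim:split} to $S=N(C)$ and put $Q=C\cap U$. Each $C'$ lies in the vertex set $F$ of some component of $G-U$, and $N(C')\subseteq(S\cap F)\cup U$. Hence $\varphi(N(C'))<\Phi$. In particular $C'\neq C$, so $Q$ is not empty.

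Create a bag $N(C)\cup Q$. For each $C'$, take the decomposition given by induction, and join its bag containing $N(C')$ to the new bag. This is a tree-decomposition of $G[C\cup N(C)]$. A cover of cost at most $\Phi$ has fewer than $2^L$ pairs, all of rank less than $L$. So the new bag is $(2^L+m,\rho(L))$-coverable, as required.
\end{proof}

For the second step we need two results on tangles. A \emph{separation} of a graph $\Gamma$ is a pair $(A,B)$ of edge-disjoint subgraphs with union $\Gamma$, and its \emph{order} is $|V(A)\cap V(B)|$. A \emph{tangle of order $m$} is a set $\mc T$ of separations of order less than $m$ such that
\begin{itemize}
\item for each separation $(A,B)$ of order less than $m$, one of $(A,B)$ and $(B,A)$ lies in $\mc T$,
\item $A_1\cup A_2\cup A_3\neq\Gamma$ whenever $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\mc T$, and
\item $V(A)\neq V(\Gamma)$ whenever $(A,B)\in\mc T$.
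\end{itemize}
The \emph{$\mc T$-rank} of $Z\subseteq V(\Gamma)$ is the least order of a separation $(A,B)\in\mc T$ with $Z\subseteq V(A)$, or $m$ if there is none.

\begin{thm}[Robertson and Seymour {\cite[Section 12]{rs}}]\label{thm:matroid}
For every tangle $\mc T$ in a graph $\Gamma$, the $\mc T$-rank is the rank function of a matroid on $V(\Gamma)$.
\end{thm}

\begin{thm}[Marx, Seymour and Wollan \cite{msw}]\label{thm:rooted}
Every $n\in\N$ admits $m_0\in\N$ with the following property. Let $\mc T$ be a tangle of order at least $m_0$ in a graph $\Gamma$. Let $Z$ be a set of $n$ vertices such that no $(A,B)\in\mc T$ of order less than $n$ has $Z\subseteq V(A)$. Then $\Gamma$ has a model of the $n\times n$ grid in which each branch set of the first column contains a vertex of $Z$.
\end{thm}

\begin{lem}\label{lem:crosses}
Every $n\in\N$ admits $m\geq n$ with the following property. Let $\Gamma$ be a graph, let $|T|=6m+3$, and let $\nu\colon T\to V(\Gamma)$. Suppose that, for every balanced partition $(T_1,T_2)$ of $T$, no set of at most $m$ vertices separates $\nu(T_1)$ and $\nu(T_2)$. Then there are a set $T'\subseteq T$ of size $n$ and pairwise intersecting connected sets $D_x\subseteq V(\Gamma)$, for $x\in T'$, such that $\nu(x)\in D_x$ and each vertex of $\Gamma$ lies in at most two of these sets.
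\end{lem}

\begin{proof}
Let $m=\max\{n,m_0\}$, with $m_0$ as in Theorem~\ref{thm:rooted}. For a subgraph $A$ of $\Gamma$, write $T_A=\nu^{-1}(V(A))$. Let $\mc T$ be the set of separations $(A,B)$ of order less than $m$ with $|T_A|\le2m$.

We check that $\mc T$ is a tangle. Suppose that a separation $(A,B)$ of order less than $m$ has $|T_A|,|T_B|\geq2m+1$. Then $|T\setminus T_B|\le4m+2$, so there is a set $T_1$ with $T\setminus T_B\subseteq T_1\subseteq T_A$ and $2m+1\le|T_1|\le4m+2$. The partition $(T_1,T\setminus T_1)$ is balanced, and the images of its parts are separated by $V(A)\cap V(B)$, a contradiction. This gives the first axiom. The other two hold because $3\cdot2m<|T|$.

The set $\nu(T)$ has $\mc T$-rank $m\geq n$. By Theorem~\ref{thm:matroid}, it contains a set $Z$ whose size and $\mc T$-rank both equal $n$. Apply Theorem~\ref{thm:rooted} to $Z$. For $i\in[n]$, choose $x_i\in T$ such that $\nu(x_i)$ lies in the first branch set of row $i$. These elements are distinct, because branch sets are disjoint. Let $D_{x_i}$ be the union of the branch sets in row $i$ and in column $i$. This set is connected, and the branch set in position $(i,j)$ belongs to $D_{x_i}$ and $D_{x_j}$ and meets none of the other sets. Thus $T'=\{x_1,\dots,x_n\}$ is as required.
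\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $n=t^4$, let $m$ be given by Lemma~\ref{lem:crosses}, and put
\[
p=n^2,\qquad q=t\binom{6m+3}{n},\qquad c_0=9^{q(p+1)},\qquad L=(2m+2)(6m+3)^2.
\]
We prove the theorem with $k=2^L+m$ and $c=(4L+1)c_0$. By Lemma~\ref{lem:linked}, we may assume that the given graph $G$ has an $(m,c_0d)$-linked set $T$.

\begin{claim}\label{claim:families}
There are a set $T'\subseteq T$ of size $n$ and connected sets $E^j_x\subseteq V(G)$, for $j\in[t]$ and $x\in T'$, such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item $x\in E^j_x$ and $E^j_x\cap E^j_y\neq\emptyset$ for all $j\in[t]$ and $x,y\in T'$, and
\item for every ball $B$ of radius $d$ and all but at most one $j\in[t]$, the ball $B$ meets $E^j_x$ for at most four vertices $x\in T'$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:families}]
Let $\mc K$ be any cell system of radius $c_0d$. For $x\in T$, let $\nu(x)$ be a node of $\Gamma(\mc K)$ containing $x$. If a set of at most $m$ nodes separates $\nu(T_1)$ and $\nu(T_2)$, then its union is $(m,c_0d)$-coverable and separates $T_1$ and $T_2$, by facts (b) and (c) of Section~\ref{sec:paths}. This cannot happen for a balanced partition. So Lemma~\ref{lem:crosses} applies to $\Gamma(\mc K)$, and gives a set $T'(\mc K)\subseteq T$ together with connected sets of nodes $D_x$.

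For all $x,y\in T'(\mc K)$, possibly equal, choose a vertex $v_{xy}=v_{yx}$ of $G$ in a node of $D_x\cap D_y$. By fact (a), the set $\bigcup D_x$ contains a path $P_{xy}$ from $x$ to $v_{xy}$. Let $\mc P(\mc K)$ be the family of these $n^2$ paths.

Apply Theorem~\ref{thm:rounds} with our $p$ and $q$. By the choice of $q$, some $t$ of the rounds have the same set $T'(\mc K_j)=T'$. Discard the other rounds and number these from $1$ to $t$. In round $j$, define
\[
E^j_x=\bigcup_{y\in T'}V(P_{xy}^*).
\]
All paths in this union start at $x$, so $E^j_x$ is connected and contains $x$. Both $E^j_x$ and $E^j_y$ contain the vertex $v_{xy}$ of round $j$. This proves (i).

Let $B$ be a ball of radius $d$, and let $j$ satisfy \eqref{eq:tame}. If $B$ meets $E^j_x$, then by fact (a) it meets a cell of $\mc K_j$ that belongs to $D_x$. It meets at most two cells, and each belongs to at most two of the sets $D_x$. This proves (ii).
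\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Let $\Omega=[t]\times[t]$, and call the first coordinate of an element of $\Omega$ its \emph{round}. Since $|T'|=t^4$, we can label the vertices of $T'$ bijectively as $x(\alpha,\beta)$, with $\alpha,\beta\in\Omega$. For $\alpha\in\Omega$, let $I_\alpha$ consist of $x(\alpha,\alpha)$ and of the vertices $x(\alpha,\beta)$ and $x(\beta,\alpha)$ for all $\beta$ whose round differs from that of $\alpha$. The sets $I_\alpha$ within one round are non-empty and pairwise disjoint. For $\alpha$ in round $j$, put
\[
S_\alpha=\bigcup_{x\in I_\alpha}E^j_x.
\]

By (i), each $S_\alpha$ is connected, and any two of these sets in the same round intersect. If $\alpha$ and $\beta$ are in different rounds, then both $S_\alpha$ and $S_\beta$ contain $x(\alpha,\beta)$. So $(S_\alpha)_{\alpha\in\Omega}$ is a family of $t^2$ pairwise intersecting connected sets.

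Finally, let $B$ be a ball of radius $d$. By (ii) and the disjointness of the sets $I_\alpha$ within a round, $B$ meets at most four sets $S_\alpha$ in every round but one. The remaining round has $t$ sets. Hence the $d$-congestion is at most $t+4(t-1)<5t$, and outcome (1) holds.
\end{proof}

\end{document}
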